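\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\load}{load}

\title[Sharp stability for sorted measurements]{On sharp stable recovery of point clouds\\ from sorted measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how stably an unordered collection of $n$ points in $\R^d$ is determined by the sorted lists of its one-dimensional projections. Dym, Wellershoff, Tsoukanis, Levy and Balan showed that the least distortion of such a measurement map lies between constant multiples of $\sqrt n$ and $n^2$. We close this gap up to logarithmic factors: random directions achieve distortion $O(\sqrt n\,(\log n)^{17/2})$ in every dimension. More generally, for each $1\le p<\infty$ we show that the best dimension-free constant comparing the $p$-Wasserstein distance with its Gaussian sliced version, on uniform measures with $n$ atoms, is $n^{\max\{1/p,\,1-1/p\}+o(1)}$. The proof combines a small ball estimate for random partitions with a Fourier estimate for the discrepancy of random boxes.
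\end{abstract}
\maketitle

\section{Introduction}

In many recovery problems, linear measurements pass through a nonlinearity before they are recorded. In phase retrieval their signs are lost, in declipping their large values are lost, and in unlimited sampling only a remainder is kept. This paper concerns the case in which their \emph{labels} are lost. The unknown is a point cloud $X=(x_1,\dots,x_n)\in(\R^d)^n$, regarded up to permutation, and the measurement in the direction $a\in\R^d$ is
\[
\beta_a(X)=\text{the non-decreasing rearrangement of }\big(\ip a{x_1},\dots,\ip a{x_n}\big).
\]
For $X=(x,-x)$ this is real phase retrieval; see \cite{BT}. The error of recovery is measured by the matching distance
\[
W_p(X,Y)=\min_{\pi}\Big(\sum_{i=1}^n|x_i-y_{\pi(i)}|^p\Big)^{1/p},
\]
where $\pi$ runs over all permutations and $|\cdot|$ is the Euclidean norm.

Sorted measurements have two main uses. Balan, Haghani and Singh \cite{BHS} proposed the \emph{sorting embedding} $X\mapsto(\beta_{a_k}(X))_{k=1}^m$ as a permutation-invariant representation for learning on graphs, and proved that it is bi-Lipschitz as soon as it is injective; see also \cite{AD,DG}. In optimal transport, the distance between sorted projections is the \emph{sliced Wasserstein distance} \cite{RPDB}, a widely used substitute for $W_p$. In both settings the loss is governed by the \emph{distortion}, that is, the ratio of the best upper and lower Lipschitz constants. This leads to the following questions.
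\begin{enumerate}
\item[(I)] How does the least distortion of a sorting embedding, with respect to $W_2$, grow with $n$?
\item[(II)] Is this growth achieved by a polynomial number of random directions?
\item[(III)] What is the answer to (I) for the sliced $p$-Wasserstein distance when $p\ne2$?
\end{enumerate}

Carri\`ere, Cuturi and Oudot \cite{CCO} obtained a bound of order $n^2$ in the plane, in their work on persistence diagrams. The closest predecessor of this paper is due to Dym, Wellershoff, Tsoukanis, Levy and Balan \cite{DWTLB}. They proved that about $n^2d$ random directions give distortion of order $n^2$ in every dimension, both up to logarithms, and that more directions give $O(n^2)$. They also proved that for $d\ge2$ no choice of directions gives less than $c\sqrt n$. To our knowledge the gap has not been narrowed since, and the quadratic bound is the one quoted in the recent paper \cite{And}. We show that the correct exponent is $1/2$.

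\subsection{Sharp stability for random directions}
Our first result answers (I) and (II) up to logarithmic factors.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $n\ge2$, $d\ge1$ and $m\ge Cn^2d(\log n)^{19}$. Let $a_1,\dots,a_m$ be independent, and either all standard Gaussian in $\R^d$ or all uniform on $\sqrt d\,\mathbf S^{d-1}$. Then, with probability at least $1-2\exp(-cm/(n\log^{18}n))$,
\[
\frac{c\,W_2(X,Y)}{\sqrt n\,(\log n)^{17/2}}\le\Big(\frac1m\sum_{k=1}^m\|\beta_{a_k}(X)-\beta_{a_k}(Y)\|_2^2\Big)^{1/2}\le 2\,W_2(X,Y)
\]
simultaneously for all $X,Y\in(\R^d)^n$.
\end{theorem}

Up to logarithms, the number of directions is the one used in \cite{DWTLB}. A sketching argument, as in that paper, then compresses the output almost to the dimension $nd$ of the space of point clouds.

\begin{corollary}\label{cor:sketch}
For all $n\ge2$ and $d\ge1$, some sorting embedding followed by a linear map has distortion $O(\sqrt n\,(\log n)^{17/2})$ and takes values in a Euclidean space of dimension $O(nd\log n)$.
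\end{corollary}

\subsection{Sharp comparison with the sliced Wasserstein distance}
Let $g$ be a standard Gaussian vector in $\R^d$, and put
\[
S_p(X,Y)=\big(\E\|\beta_g(X)-\beta_g(Y)\|_p^p\big)^{1/p}.
\]
One always has $S_p\le(\E|g_1|^p)^{1/p}W_p$, where $g_1$ is a standard normal variable, with equality when $Y$ is a translate of $X$. Theorem \ref{thm:main} rests on the case $p=2$ of the following reverse inequality.

\begin{theorem}\label{thm:sliced}
There is an absolute constant $C$ such that for all $n\ge2$, $d\ge1$ and $X,Y\in(\R^d)^n$,
\[
W_p(X,Y)\le C\,S_p(X,Y)\cdot
\begin{cases}
n^{1/p}(\log n)^{17/p},&1\le p\le2,\\
n^{1-1/p}(\log n)^{17/2},&2\le p<\infty.
\end{cases}
\]
\end{theorem}

In the usual normalization, with probability measures and unit directions, the case $p=2$ reads
\[
\mathrm W_2(\mu,\nu)\le C\sqrt{nd}\,(\log n)^{17/2}\,\mathrm{SW}_2(\mu,\nu)
\]
for any two empirical measures of $n$ points. No separation or diameter assumption is made. The power of $n$ in Theorem \ref{thm:sliced} is optimal for every $p$, which answers (III).

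\begin{theorem}\label{thm:sharp}
Let $1\le p<\infty$.
\begin{enumerate}
\item[\normalfont(I)] If $n,d\ge2$, there are $X,Y\in(\R^d)^n$ with $W_p(X,Y)>0$ and $W_p(X,Y)\ge c_p\,n^{1-1/p}S_p(X,Y)$. Moreover, every sorting embedding has distortion at least $n^{1-1/p}/(4\pi)$ as a map from $W_p$ to $\ell_p$.
\item[\normalfont(II)] If $p\le2$ and $n$ is large enough, there are $d$ and $X,Y\in(\R^d)^n$ with $W_p(X,Y)>0$ and
\[
W_p(X,Y)\ge n^{1/p}\,e^{-C\sqrt{\log n\log\log n}}\,S_p(X,Y).
\]
\end{enumerate}
\end{theorem}

The examples behind Theorem \ref{thm:sharp} are adapted from earlier work. Part (I) extends the lower bound of \cite{DWTLB} from $p=2$. Part (II) uses the small $L^1$ half-space discrepancy of lattices, established by Chen and Travaglini \cite{CT} and applied to sliced distances by Niles-Weed and Shkrob \cite{NWS}.

Several other comparisons are known. For arbitrary measures on a ball only H\"older estimates hold, and the optimal exponents, which deteriorate with $d$, were found in \cite{CFMW,Zig}. For measures with $n$ atoms, \cite{DWYZ} compares $W_1$ with the max-sliced distance at a cost of $n^2$, and \cite{PS} gives a comparison in a small neighborhood of a discrete measure. In \cite{NWS} the constant is at most linear in the number of atoms, provided that an optimal coupling moves every point to a nearest atom. These results allow unequal weights. Our proof uses equal weights in an essential way.

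\subsection{Small ball estimates and folded measurements}
Two steps of our proof, Lemma \ref{lem:load} and the passage to finitely many directions, share tools with the scheme by which Abdalla, Freeman, Ramos and Taylor \cite{AFRT} obtained sharp stability for clipped and folded measurements, itself based on the small ball method \cite{KM}. There one keeps only an event on which the nonlinearity is under control, and estimates its probability by small ball bounds for slabs and periodic families of slabs. Uniformity over all signals is then obtained by counting the samples that fall in such events. As in \cite{AFRT}, the events that we count may be rare, so the counting must have a multiplicative error.

For sorted measurements, the obvious event is that none of the $n^2$ differences $x_i-y_j$ is almost orthogonal to $a$. This gives the quadratic bound. We select among different objects, namely the partitions of space obtained by folding random projections. If a cell contains $k$ more points of $X$ than of $Y$, it leaves $|k|$ points unmatched, and $|k|\le k^2$ because $k$ is an integer. So it suffices to estimate the discrepancies of the cells in mean square.

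The new ingredient is Proposition \ref{prop:key}. It bounds this mean square by $nS_2^2$, at unit scale and up to logarithms, once we discard the cells whose walls pass close to many points. A small ball estimate shows that such walls can be avoided at all scales, and the resulting nested partitions produce a cheap matching.

Section \ref{sec:prelim} fixes notation and lists the results that we quote. Theorem \ref{thm:sliced} is proved in Section \ref{sec:sliced}, Theorem \ref{thm:main} and Corollary \ref{cor:sketch} in Section \ref{sec:finite}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive absolute constants that may change from line to line. We put $L=\lceil\log_2(2n)\rceil$, so that $L\ge2$, $2n\le2^L$, and $L$ is comparable to $\log n$.

\subsection{Matchings on the line}
On the line, the monotone matching is optimal for every $1\le p\le\infty$:
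\begin{equation}\label{eq:monotone}
\|\beta_a(X)-\beta_a(Y)\|_p=\min_\pi\big\|(\ip a{y_{\pi(i)}-x_i})_{i=1}^n\big\|_p .
\end{equation}
Given $X$ and $Y$, let $\pi_a$ be the monotone matching of the projections, with ties broken by index, and put
\[
\Delta_i(a)=\ip a{y_{\pi_a(i)}-x_i}.
\]
These are Borel functions, and $\Delta_i(\rho a)=\rho\Delta_i(a)$ for $\rho>0$. We shall use the truncated cost
\begin{equation}\label{eq:T}
T=\sum_{i=1}^n\delta_i^2,\qquad \delta_i^2=\E\min\{\Delta_i(g)^2,1\}.
\end{equation}
Since $\min\{s^2,1\}\le|s|^p$ for $1\le p\le2$, we have $T\le S_p(X,Y)^p$ in this range.

Let $\Omega=\{x_1,\dots,x_n,y_1,\dots,y_n\}\subset\R^d$. The \emph{discrepancy} of a set $Q\subset\R^d$ is the integer
\[
\sigma(Q)=\#\{i:x_i\in Q\}-\#\{i:y_i\in Q\}.
\]

\subsection{Uniform laws of large numbers}
For a family $\mathcal F$ of sets, $\Pi_{\mathcal F}(m)$ denotes the largest number of subsets that $\mathcal F$ cuts out of $m$ points. We need the relative form of the Vapnik--Chervonenkis inequality. It will only be applied to a semialgebraic family, for which measurability is not an issue.

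\begin{proposition}[\cite{AST}]\label{prop:vc}
Let $\Pp_m$ be the empirical measure of $m$ independent samples from $\Pp$, and let $\eta>0$. With probability at least $1-4\Pi_{\mathcal F}(2m)e^{-m\eta^2/4}$, every $E\in\mathcal F$ satisfies
\[
\Pp_m(E)\ge\Pp(E)-\eta\sqrt{\Pp(E)}\ge\tfrac12\Pp(E)-\tfrac12\eta^2 .
\]
\end{proposition}

\begin{proposition}[\cite{War}; see also \cite{GJ}]\label{prop:warren}
If $\ell\ge\nu$, then $\ell$ real polynomials of degree at most two in $\nu$ variables realize at most $(C\ell/\nu)^\nu$ sign patterns in $\{-1,0,1\}^\ell$.
\end{proposition}

\begin{proposition}[Theorem 4.6.1 in \cite{Ver}]\label{prop:frame}
Let $m\ge Cd$, and let an $m\times d$ matrix have independent rows that are standard Gaussian or uniform on $\sqrt d\,\mathbf S^{d-1}$. With probability at least $1-e^{-cm}$, all its singular values lie in $[\sqrt m/2,2\sqrt m]$.
\end{proposition}

\section{Sharp stability for the sliced distance}\label{sec:sliced}

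Throughout this section the clouds $X$ and $Y$ are fixed.

\subsection{The discrepancy of random boxes}
Let $M,N\ge1$ be integers, and let $\Lambda\ge1$ and $w_1,\dots,w_M\ge1$. Let $g_1,\dots,g_M$ be independent standard Gaussian vectors in $\R^d$, and define
\[
Ax=\big(\ip{g_j}x/w_j\big)_{j=1}^M,\qquad \sigma_A(t)=\sigma\big(\{x:Ax-t\in[0,1)^M\}\big)\quad(t\in\R^M).
\]
We call $t$ \emph{admissible} if, for every $j\le M$ and $\varepsilon\in\{0,1\}$,
\begin{gather}
|(Az)_j-t_j-\varepsilon|>2^{-N}\quad\text{for all }z\in\Omega,\label{eq:adm1}\\
\sum_{i=1}^n\min\Big\{2^N,\frac{1+\|Ax_i-t\|_\infty}{|(Ax_i)_j-t_j-\varepsilon|}\Big\}\le\Lambda nw_j^2.\label{eq:adm2}
\end{gather}
Let $\Gamma_A\subset\R^M$ be the set of admissible $t$.

\begin{proposition}\label{prop:key}
With $T$ as in \eqref{eq:T},
\[
\E\int_{\Gamma_A}\sigma_A(t)^2\,dt\le CM^4N^4(\Lambda+M)\,nT.
\]
\end{proposition}

The matching $\pi_a$ depends on the direction of $a$ in a way that we cannot control, but it does not depend on the length of $a$. The proof uses this by differentiating only along rays in frequency space.

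\begin{proof}
We divide the argument into four steps.

\smallskip
\noindent\textbf{Step 1: one multiplier for each point.}
For $f\in C_c^\infty(\R^M)$ and a Borel function $G$ of polynomial growth, write
\[
G[f](\tau)=(2\pi)^{-M}\int_{\R^M}G(\xi)\widehat f(\xi)e^{\ii\ip\xi\tau}\,d\xi,
\qquad \widehat f(\xi)=\int f(v)e^{-\ii\ip\xi v}\,dv.
\]
Let $\Theta$ be the distribution function of a fixed smooth even probability density supported in $[-1,1]$. For $k\ge0$ put
\[
\chi_k(s)=\Theta(2^ks)-\Theta(2^k(s-1)),\qquad F_k(v)=\prod_{j=1}^M\chi_k(v_j).
\]
Then $0\le\chi_k\le1$, $\int\chi_k=1$, and $\chi_k$ agrees with $\one_{[0,1)}$ at distance more than $2^{-k}$ from $\{0,1\}$. In particular $\|\chi_k\|_2\le1$. By \eqref{eq:adm1}, for $t\in\Gamma_A$,
\[
\sigma_A(t)=\sum_{i=1}^n\big(F_N(Ax_i-t)-F_N(Ay_i-t)\big).
\]
Apply Fourier inversion to $F_N$ and, at each frequency $\xi$, reorder the points $y_i$ by $\pi_{A^{\mathsf T}\xi}$. With $D_i(\xi)=\Delta_i(A^{\mathsf T}\xi)$, this gives
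\[
\sigma_A(t)=\sum_{i=1}^n\big(1-e^{\ii D_i}\big)[F_N](Ax_i-t).
\]
Let $|\xi|_w=(\sum_j\xi_j^2/w_j^2)^{1/2}$, let $I_i$ be the indicator of $\{\xi:|D_i(\xi)|\le|\xi|_w\}$, and put
\[
G_i=I_i\,(1-e^{\ii D_i}),\qquad R_i=(1-I_i)(1-e^{\ii D_i}),\qquad H_i=-\ii\, I_iD_ie^{\ii D_i}.
\]
For fixed $\xi\ne0$, the vector $A^{\mathsf T}\xi$ has the law of $|\xi|_w\,g$. Thus $D_i(\xi)/|\xi|_w$ has the law of $\Delta_i(g)$, and
\[
\E|G_i(\xi)|^2\le\E|H_i(\xi)|^2\le\delta_i^2|\xi|_w^2,\qquad \E|R_i(\xi)|^2\le4\delta_i^2.
\]
By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\E\|G_i[f]\|_2^2,\ \E\|H_i[f]\|_2^2\le\delta_i^2\,\mathcal E(f),
\qquad\text{where }\ \mathcal E(f)=\sum_{l=1}^Mw_l^{-2}\|\partial_lf\|_2^2.
\end{equation}
In the same way, after an application of Cauchy--Schwarz in $i$,
\[
\E\int_{\R^M}\Big|\sum_iR_i[F_N](Ax_i-t)\Big|^2dt\le n\sum_i\E\|R_i[F_N]\|_2^2\le4nT.
\]
It remains to estimate $\mathcal N(F_N)$, where $\mathcal N$ is the seminorm defined by
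\[
\mathcal N(f)^2=\E\int_{\Gamma_A}\Big|\sum_iG_i[f](Ax_i-t)\Big|^2dt.
\]
Cauchy--Schwarz and \eqref{eq:planch} already give $\mathcal N(F_0)^2\le nT\,\mathcal E(F_0)\le CMnT$.

\smallskip
\noindent\textbf{Step 2: decomposition by the two highest frequencies.}
The function $\psi(s)=\Theta(s)-\Theta(s/2)$ is odd and compactly supported, so it has a compactly supported primitive $\Psi$. We have
\[
\chi_k(s)-\chi_{k-1}(s)=\psi(2^ks)-\psi(2^k(s-1)).
\]
Fix $j\le M$ and $1\le k\le N$, and write $v'=(v_l)_{l\ne j}$. Put $B_{-1}=0$ and, for $0\le h\le k$,
\[
B_h(v')=\prod_{l<j}\chi_h(v_l)\prod_{l>j}\chi_{\min\{h,k-1\}}(v_l),\qquad b_{j,k,h}=B_h-B_{h-1}.
\]
Passing from $F_{k-1}$ to $F_k$ one coordinate at a time, and then telescoping in $h$, we obtain
\begin{equation}\label{eq:decomp}
F_N(v)=F_0(v)+\sum_{k=1}^N\sum_{j=1}^M\sum_{h=0}^k\sum_{\varepsilon\in\{0,1\}}(-1)^\varepsilon\,\psi\big(2^k(v_j-\varepsilon)\big)\,b_{j,k,h}(v').
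\end{equation}
The sum has at most $4MN^2$ terms. By the triangle inequality, it suffices to prove that each term $f$ satisfies
\begin{equation}\label{eq:piece}
\mathcal N(f)^2\le CM^2(\Lambda+M)\,nT.
\end{equation}

Fix one term, and write $\lambda=2^k$, $q=2^h\le\lambda$ and $b=b_{j,k,h}$. The function $b$ is supported in $[-1,2]^{M-1}$, and for $l,l'\ne j$,
\begin{equation}\label{eq:b}
\|b\|_2^2\le CM/q,\qquad\|\partial_lb\|_2^2\le Cq,\qquad\|\partial_l\partial_{l'}b\|_2^2\le Cq^3.
\end{equation}
Indeed, the first bound is clear for $h=0$. For $h\ge1$ it follows from $|b|\le1$ and $\|b\|_1\le M\|\chi_h-\chi_{h-1}\|_1$. The other two bounds hold for $B_h$ and $B_{h-1}$ separately, because each of their factors $\chi$ satisfies $\|\chi\|_2\le1$, $\|\chi'\|_2^2\le Cq$ and $\|\chi''\|_2^2\le Cq^3$.

\smallskip
\noindent\textbf{Step 3: decay away from the wall.}
For $f\in C_c^\infty(\R^M)$ and $\rho>0$, a change of variables gives
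\[
G_i[f(\rho\,\cdot)](\tau)=(2\pi)^{-M}\int G_i(\rho\xi)\widehat f(\xi)e^{\ii\rho\ip\xi\tau}\,d\xi .
\]
By homogeneity, $G_i(\rho\xi)=I_i(\xi)(1-e^{\ii\rho D_i(\xi)})$. For each fixed $A$ the function $D_i$ grows at most linearly, so we may differentiate under the integral at $\rho=1$. This yields
\begin{equation}\label{eq:dilation}
G_i[v\cdot\nabla f](\tau)=H_i[f](\tau)+\sum_{l=1}^M\tau_l\,G_i[\partial_lf](\tau).
\end{equation}
Put $K(v)=\psi(\lambda v_j)b(v')$ and $V(v)=\Psi(\lambda v_j)b(v')$, so that $\partial_jV=\lambda K$. Define
\[
U_i=|G_i[K]|+\frac1q\Big(|G_i[v\cdot\nabla V]|+|H_i[V]|+\sum_{l\ne j}|G_i[\partial_lV]|\Big).
\]
Taking $f=V$ in \eqref{eq:dilation} and solving for the term $l=j$, we get
\begin{equation}\label{eq:decay}
|G_i[K](\tau)|\le\omega(\tau)U_i(\tau),\qquad
\omega(\tau)=\min\Big\{1,\frac{q\,(1+\|\tau'\|_\infty)}{\lambda|\tau_j|}\Big\}.
\end{equation}

We next estimate $U_i$. If $f(v)=f_0(\lambda v_j)f_1(v')$, where $f_0(s)$ is one of $\psi(s)$, $\Psi(s)$ and $s\psi(s)$, then, since every $w_l\ge1$,
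\[
\mathcal E(f)\le C\Big(\frac{\lambda}{w_j^2}\|f_1\|_2^2+\frac1\lambda\sum_{l\ne j}\|\partial_lf_1\|_2^2\Big).
\]
Let
\[
\kappa=\frac{\lambda}{qw_j^2}+\frac{Mq}\lambda .
\]
By \eqref{eq:b}, the functions $K$, $V$ and $v_j\partial_jV$ have $\mathcal E\le CM\kappa$. For $l\ne j$, the functions $\partial_lV$ and $v_l\partial_lV$ have $\mathcal E\le Cq^2\kappa$. Hence \eqref{eq:planch} and the triangle inequality give
\begin{equation}\label{eq:U}
\E\|U_i\|_2^2\le CM^2\kappa\,\delta_i^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 4: summation over the points.}
The term under consideration is $f=\pm K(\cdot-\varepsilon\mathbf e_j)$. Put $\tau^{(i)}=Ax_i-t-\varepsilon\mathbf e_j$. Since $\omega\le1$ and $\lambda/q\le2^N$, condition \eqref{eq:adm2} shows that for $t\in\Gamma_A$,
\[
\sum_i\omega(\tau^{(i)})^2\le\sum_i\omega(\tau^{(i)})\le n\min\{1,\Lambda w_j^2q/\lambda\}.
\]
By \eqref{eq:decay} and Cauchy--Schwarz, for such $t$,
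\[
\Big|\sum_iG_i[K](\tau^{(i)})\Big|^2\le n\min\{1,\Lambda w_j^2q/\lambda\}\sum_iU_i(\tau^{(i)})^2.
\]
Integrate the right-hand side over all $t\in\R^M$, take expectations, and use \eqref{eq:U}. Since $q\le\lambda$, we have $\kappa\min\{1,\Lambda w_j^2q/\lambda\}\le\Lambda+M$, and \eqref{eq:piece} follows.
\end{proof}

\begin{remark}
The integral in Proposition \ref{prop:key} cannot be extended to all $t$. Take $M=w_1=1$, and let $X$ and $Y$ consist of $n$ copies of two points at a small distance $\delta$. Then $\E\int_\R\sigma_A^2$ has order $n^2\delta$, whereas $nT\le n^2\delta^2$.
\end{remark}

\subsection{A small ball estimate for folded projections}
From now on $N=20L$. A \emph{cut of width $w$} is a random function
\[
\theta(x)=\ip gx/w-u,
\]
where $g$ is standard Gaussian and $u$ is independent of $g$ and uniform on $[0,1)$. The fractional part of $\theta(x)$ is a folded measurement of $x$. The integer part counts the folds, and we partition $\Omega$ according to its value. The cut is \emph{regular} if
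\[
\dist(\theta(z),\Z)>2^{-N}\quad\text{and}\quad|\ip g{z-z'}|\le10\sqrt L\,|z-z'|\qquad\text{for all }z,z'\in\Omega.
\]
For $z\in\Omega$, we measure how crowded the two walls next to $z$ are by
\[
\load(z)=\sum_{\varepsilon\in\{0,1\}}\sum_{i=1}^n\min\Big\{2^N,\frac{1+|x_i-z|/w}{|\theta(x_i)-\lfloor\theta(z)\rfloor-\varepsilon|}\Big\}.
\]

\begin{lemma}\label{lem:load}
Let $P\subset\Omega$ be nonempty with $\diam P\le2w$. A cut of width $w$ satisfies
\[
\E\Big[\one_{\{\mathrm{regular}\}}\max_{z\in P}\load(z)\Big]\le CL^{3/2}n.
\]
\end{lemma}

\begin{proof}
By scaling we may take $w=1$. Fix $z_0\in P$, an index $i$ and $s\ge1$, and put $\rho=|x_i-z_0|$. Consider the event that the cut is regular and that, for some $z\in P$ and some $\varepsilon$, the $i$-th quotient in $\load(z)$ exceeds $s$. The numerator of that quotient is at most $3+\rho$. On this event we therefore have
\[
\dist(\theta(x_i),\Z)\le\frac{3+\rho}s,\qquad
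|\ip g{x_i-z_0}|\le\frac{3+\rho}s+1+20\sqrt L.
\]
Given $g$, the first inequality has probability at most $\min\{1,2(3+\rho)/s\}$. This is at most $12/s$ when $\rho\le3$. When $\rho>3$ we also use the small ball bound $\Pp(|\ip g{x_i-z_0}|\le r)\le r/\rho$, and find that the event has probability at most
\[
\min\Big\{1,\frac{4\rho}s\Big\}\Big(\frac2s+\frac{21\sqrt L}\rho\Big)\le\frac{86\sqrt L}s.
\]
Integrate this tail bound over $1\le s\le2^N$. Each summand of the load, maximized over $z\in P$ and restricted to regular cuts, then has expectation at most $1+86N\sqrt L$. There are $2n$ summands.
\end{proof}

\subsection{Nested partitions and the matching}

\begin{proposition}\label{prop:tree}
Let $1\le p\le2$ and $r>0$, and put $r_l=2^{L-l}r$. There are successively finer partitions $\mathcal P_0,\dots,\mathcal P_{2L}$ of $\Omega$ such that the cells of $\mathcal P_l$ have diameter at most $r_l$, and
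\begin{equation}\label{eq:tree}
\sum_{k=L}^{2L}r_k^p\sum_{Q\in\mathcal P_k}\sigma(Q)^2\le CL^{17}n\,S_p(X,Y)^p.
\end{equation}
\end{proposition}

\begin{proof}
For $0\le l\le2L$, let \emph{block $l$} consist of $N$ cuts of width $r_l$, all cuts being independent. Let $\Lambda_0=C_0L^{7/2}$, where $C_0$ is a large absolute constant. A point $z\in\Omega$ is \emph{light} for block $l$ if every cut in the block is regular and satisfies
\[
\load(z)\le\begin{cases}\Lambda_0n,&l\ge1,\\ 2^L\Lambda_0n,&l=0.\end{cases}
\]
Block $l$ is \emph{good} for $P\subset\Omega$ if all points of $P$ are light for it and it divides $P$ into cells of diameter at most $r_l$.

\smallskip
\noindent\textbf{Step 1: good blocks are likely.}
We claim that if $l=0$ or $\diam P\le2r_l$, then
\begin{equation}\label{eq:good}
\Pp(\text{block $l$ is good for }P)\ge1-\frac1{4L}.
\end{equation}
A cut of width $r_l$ fails to separate two points at distance more than $r_l$ with probability at most $0.7<2^{-1/2}$, since a standard normal variable lies in $(-1,1)$ with probability less than $0.7$. So the diameter requirement fails with probability at most $2^{2L-N/2}=2^{-8L}$. Some cut in the block is irregular with probability at most
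\[
N\big(2^{L+1-N}+2^{2L+1}e^{-50L}\big)\le2^{-8L}.
\]
These two probabilities add up to at most $1/(8L)$. By Lemma \ref{lem:load} and Markov's inequality, some regular cut violates the load bound on $P$ with probability at most $CNL^{3/2}/\Lambda_0\le1/(8L)$. For $l=0$ this last estimate is obtained by applying the lemma to each of the at most $2^L$ singletons in $\Omega$. This proves \eqref{eq:good}.

\smallskip
\noindent\textbf{Step 2: choosing a block inside each cell.}
For $P\subset\Omega$ and $l\le k$, divide $P$ by all the cuts in blocks $l,\dots,k$. Let $\mathcal L_{l,k}(P)$ be the family of those nonempty cells all of whose points are light for each of these blocks. Define the numbers
\[
\Phi_l(P)=\sum_{k=\max\{l,L\}}^{2L}r_k^p\ \E\sum_{Q\in\mathcal L_{l,k}(P)}\sigma(Q)^2,\qquad \Phi_{2L+1}(P)=0.
\]
Conditioning on block $l$ gives
\[
\Phi_l(P)\ge\E\Big[\one_{\{\text{block $l$ is good for }P\}}\sum_{P'}\big(\one_{\{l\ge L\}}r_l^p\sigma(P')^2+\Phi_{l+1}(P')\big)\Big],
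\]
where $P'$ runs over the cells into which block $l$ divides $P$. Whenever \eqref{eq:good} applies, there is therefore a good realization of the block for which the sum over $P'$ is at most $(1-\frac1{4L})^{-1}\Phi_l(P)$.

Choose such a realization for $l=0$ and $P=\Omega$, and call the resulting partition $\mathcal P_0$. Given $\mathcal P_{l-1}$, whose cells have diameter at most $2r_l$, choose such a realization of block $l$ separately for each cell. This defines $\mathcal P_l$. By induction on $l$, the left-hand side of \eqref{eq:tree} is at most
\[
\Big(1-\frac1{4L}\Big)^{-(2L+1)}\Phi_0(\Omega)\le3\,\Phi_0(\Omega).
\]

\smallskip
\noindent\textbf{Step 3: estimating $\Phi_0(\Omega)$.}
It suffices to prove that for each $L\le k\le2L$,
\begin{equation}\label{eq:level}
r_k^p\ \E\sum_{Q\in\mathcal L_{0,k}(\Omega)}\sigma(Q)^2\le CL^{16}n\,S_p(X,Y)^p .
\end{equation}
After dilating the clouds and the widths by a common factor, we may assume that $r_k=1$. List the cuts in blocks $0,\dots,k$ as $\theta_j(x)=(Ax)_j-u_j$, $j\le M$. Here $M=(k+1)N\le60L^2$, and all the widths satisfy $w_j\ge1$.

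The cell containing a point $z$ equals $\{x\in\Omega:Ax-t\in[0,1)^M\}$, where $t_j=u_j+\lfloor\theta_j(z)\rfloor$. Its discrepancy is $\sigma_A(t)$, and different cells give different points $t\in u+\Z^M$. Suppose that this cell belongs to $\mathcal L_{0,k}(\Omega)$. Regularity gives \eqref{eq:adm1}, and also
\[
1+\|Ax_i-t\|_\infty\le2+10\sqrt L\,|x_i-z|\le10\sqrt L\,w_j\big(1+|x_i-z|/w_j\big).
\]
So the sum in \eqref{eq:adm2} is at most $10\sqrt L\,w_j$ times the load of $z$ for the $j$-th cut. That load is at most $\Lambda_0nw_j$, because the cuts of block $0$ have $w_j=2^k\ge2^L$. Thus $t$ is admissible with $\Lambda=10C_0L^4$.

Averaging over $u$ turns the sum over $u+\Z^M$ into an integral over $\R^M$. Proposition \ref{prop:key} now gives
\[
\E\sum_{Q\in\mathcal L_{0,k}(\Omega)}\sigma(Q)^2\le\E\int_{\Gamma_A}\sigma_A(t)^2\,dt\le CL^{16}nT.
\]
Since $T\le S_p(X,Y)^p$, this proves \eqref{eq:level}.
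\end{proof}

Partitions by shifted Gaussian projections are familiar from locality-sensitive hashing \cite{DIIM}. The passage from nested partitions to a matching, which we now carry out, is also standard; see for instance \cite[Proposition 1]{WB}.

\begin{proof}[Proof of Theorem \ref{thm:sliced}]
We treat the two ranges of $p$ in turn.

\smallskip
\noindent\textbf{Case 1: $1\le p\le2$.}
We may assume that $r=W_p(X,Y)>0$. Take the partitions of Proposition \ref{prop:tree}, and let $J$ be the left-hand side of \eqref{eq:tree}. It suffices to show that $r^p\le8J$. If some cell of $\mathcal P_L$ has nonzero discrepancy, then $r^p=r_L^p\le J$. Suppose then that all these cells have discrepancy zero.

Match as many points of $X$ with points of $Y$ as possible inside each cell of $\mathcal P_{2L}$. Do the same with the remaining points inside the cells of $\mathcal P_{2L-1}$, and continue up to $\mathcal P_L$. After level $k$, a cell $Q\in\mathcal P_k$ contains exactly $|\sigma(Q)|\le\sigma(Q)^2$ unmatched points. Hence the final matching is perfect.

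At level $2L$ we form at most $n$ pairs, each of length at most $r_{2L}\le r/(2n)$. At level $k<2L$ we form at most $\sum_{Q\in\mathcal P_{k+1}}\sigma(Q)^2$ pairs, each of length at most $2r_{k+1}$. Therefore
\[
r^p\le n\Big(\frac r{2n}\Big)^p+2^pJ\le\frac{r^p}2+4J,
\]
as required.

\smallskip
\noindent\textbf{Case 2: $p\ge2$.}
Here $W_p\le W_2$, while H\"older's inequality gives $S_2\le n^{1/2-1/p}S_p$. The claim follows from the case $p=2$.
\end{proof}

\section{Sharp stability for finitely many directions}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $f_{X,Y}(a)=\|\beta_a(X)-\beta_a(Y)\|_2^2$. By homogeneity it suffices to treat pairs with $W_2(X,Y)=1$. If $v_1,\dots,v_n$ are the displacements in an optimal matching, then \eqref{eq:monotone} gives
\begin{equation}\label{eq:dom}
f_{X,Y}(a)\le\sum_i\ip a{v_i}^2,\qquad\sum_i|v_i|^2=1.
\end{equation}
The upper bound in the theorem follows from \eqref{eq:dom} and Proposition \ref{prop:frame}.

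Let $a$ have either of the two distributions in the statement. Since $f_{X,Y}$ is positively homogeneous of degree two, its mean is $S_2(X,Y)^2$ in both cases. By Theorem \ref{thm:sliced},
\[
\E f_{X,Y}(a)\ge\alpha:=\frac c{nL^{17}}.
\]
For a unit vector $v$, the even moments of $\ip av$ are at most those of a standard normal variable, so $\E\exp(\ip av^2/4)\le\sqrt2$. By \eqref{eq:dom} and convexity, $\Pp(f_{X,Y}>s)\le\sqrt2e^{-s/4}$. Taking $R=CL$ with $C$ large enough, we get
\begin{equation}\label{eq:layers}
\int_0^R\Pp(f_{X,Y}>s)\,ds\ge\alpha/2.
\end{equation}

Let $\mathcal F$ be the family of all sets $\{a:f_{X,Y}(a)>s\}$. It has $\nu=2nd+1$ real parameters $(X,Y,s)$. Fix $2m$ directions, where $m\ge\nu$. The orders of the projections of $X$ and of $Y$ on these directions are determined by the signs of $2mn(n-1)$ linear forms in the parameters. Once these signs are fixed, membership of each direction is decided by the sign of one quadratic polynomial. Two applications of Proposition \ref{prop:warren} give
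\[
\Pi_{\mathcal F}(2m)\le(Cmn^2/\nu)^{2\nu}.
\]
Put $\eta^2=\alpha/(4R)$, which has order $1/(nL^{18})$. The hypothesis on $m$ says that $m/\nu$ exceeds a large multiple of $L\eta^{-2}$. It follows that $4\Pi_{\mathcal F}(2m)\le e^{m\eta^2/8}$. By Proposition \ref{prop:vc} and \eqref{eq:layers}, with probability at least $1-e^{-m\eta^2/8}$, every pair with $W_2(X,Y)=1$ satisfies
\[
\frac1m\sum_{k=1}^mf_{X,Y}(a_k)\ge\int_0^R\Pp_m(f_{X,Y}>s)\,ds\ge\frac\alpha4-\frac{R\eta^2}2=\frac\alpha8 .
\]
This is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sketch}]
Fix directions satisfying the conclusion of Theorem \ref{thm:main}, with $m$ of order $n^2dL^{19}$. Once the orders of all projections are fixed, $(\beta_{a_k}(X)-\beta_{a_k}(Y))_{k\le m}$ is a linear function of $(X,Y)$. By the count above, all these vectors lie in a union of at most $e^{CndL}$ subspaces of dimension at most $2nd$. Proposition \ref{prop:frame} and a union bound show that, with positive probability, a normalized Gaussian matrix with $O(ndL)$ rows preserves the norm on all these subspaces up to a factor of two.
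\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

\subsection{Regular polygons}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part (I)]
Let $X$ be a regular $n$-gon on the unit circle of the first coordinate plane, and obtain $Y$ by replacing one vertex with the origin. Then $W_p(X,Y)=1$.

Let $a'$ denote the projection of $a$ onto this plane. Adjacent vertices are at distance at most $2\pi/n$, so consecutive entries of $\beta_a(X)$ differ by at most $2\pi|a'|/n$. These entries sum to zero, so $0$ lies between the smallest and the largest. Replacing one entry by $0$ therefore moves every order statistic by at most $2\pi|a'|/n$, and
\[
\|\beta_a(X)-\beta_a(Y)\|_p\le2\pi n^{1/p-1}\big(|\ip a{\mathbf e_1}|+|\ip a{\mathbf e_2}|\big).
\]
Taking $a=g$ proves the first assertion.

Given directions $a_1,\dots,a_m$, let $U=\max_{j=1,2}(\sum_k|\ip{a_k}{\mathbf e_j}|^p)^{1/p}$. The last display bounds the lower Lipschitz constant by $4\pi n^{1/p-1}U$. Comparing a cloud with its translates by $\mathbf e_1$ and $\mathbf e_2$ shows that the upper Lipschitz constant is at least $U$. This proves the second assertion.
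\end{proof}

\subsection{Checkerboards}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part (II)]
In this proof, subscripts on $a$ and $g$ denote coordinates. Let $q\ge2$ be even. Let $X$ and $Y$ be the points of $\{0,\dots,q-1\}^d$ with even and odd coordinate sum, respectively. Each cloud has $n_0=q^d/2$ points, and every point of $X$ is at distance at least one from $Y$.

The clouds can be matched using only the displacements $\pm\mathbf e_1$. By \eqref{eq:monotone}, $\|\beta_a(X)-\beta_a(Y)\|_\infty\le|a_1|$. Put $f_a(t)=\sigma(\{x:\ip ax\le t\})$. Then $\|\beta_a(X)-\beta_a(Y)\|_1=\|f_a\|_{L^1}$, and so, for $1\le p\le2$,
\begin{equation}\label{eq:check1}
\|\beta_a(X)-\beta_a(Y)\|_p^p\le(1+|a_1|)\,\|f_a\|_{L^1}.
\end{equation}
The function $f_a$ has total variation at most $2n_0$ and is supported in an interval of length at most $q\|a\|_1$. Its Fourier transform satisfies
\[
|\widehat{f_a}(\tau)|=|\tau|^{-1}\prod_{j=1}^dE_q(\tau a_j),\qquad E_q(s)=\Big|\sum_{k=0}^{q-1}(-1)^ke^{\ii ks}\Big|.
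\]
Convolution with the centered Gaussian density of variance $n_0^{-2}$ changes $f_a$ by at most $2$ in $L^1$. Bounding this convolution on the supporting interval by Fourier inversion, we obtain
\begin{equation}\label{eq:check2}
\|f_a\|_{L^1}\le2+q\|a\|_1\int_\R e^{-\tau^2/(2n_0^2)}\prod_{j=1}^dE_q(\tau a_j)\,\frac{d\tau}{|\tau|}.
\end{equation}

The function $E_q$ is $2\pi$-periodic and satisfies $E_q(s)\le\min\{q,\,q|s|,\,|\cos(s/2)|^{-1}\}$. Its average over any interval centered at zero is thus at most $C\log q$. Also $(1+|s|)^2e^{-s^2/2}\le Ce^{-s^2/4}$, and the latter function is a mixture of indicators of centered intervals. Together with the bound $E_q(s)\le q|s|$, this gives
\[
\E\big[(1+|g_1|)^2E_q(\tau g_1)\big]\le C\log q\cdot\min\{1,q|\tau|\}.
\]
Since $(1+|a_1|)\|a\|_1\le\prod_j(1+|a_j|)^2$, the estimates \eqref{eq:check1} and \eqref{eq:check2} and the independence of the coordinates yield
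\[
S_p(X,Y)^p\le Cq\,(C\log q)^d\log(qn_0).
\]

Given a large $n$, take $d=\lceil\sqrt{\log n/\log\log n}\,\rceil$, and let $q$ be the largest even integer not exceeding $n^{1/d}$. Then $2^{-d-1}n\le n_0\le n$, and the last display is at most $e^{C\sqrt{\log n\log\log n}}$. Add to both clouds $n-n_0$ copies of a point at distance at least one from the grid. By \eqref{eq:monotone} this does not increase $S_p$. Each original point of $X$ must still move by at least one, so $W_p^p\ge n_0$. The claim follows.
\end{proof}

\begin{remark}
Three finer questions are not settled here. We have not optimized the powers of $\log n$, and we do not know whether any logarithm is needed when $p=2$. We do not determine the least $m$ for which the distortion in Theorem \ref{thm:main} can be attained. Finally, the exponent in Theorem \ref{thm:sliced} is sharp in every fixed dimension $d\ge2$ when $p\ge2$, but for $p<2$ our example lets $d$ grow, and a smaller exponent may hold when $d$ is fixed.
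\end{remark}

\end{document}
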